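\documentclass[twocolumn]{aastex61}
\usepackage{amsmath,amssymb}
\usepackage{booktabs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\pf}{\noindent\textit{Proof.} }
\newcommand{\epf}{\hfill$\square$\medskip}
\newcommand{\VT}{\langle VT\rangle}
\newcommand{\lr}{\mathcal{L}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Gy}{\,\mathrm{Gpc}^3\,\mathrm{yr}}

\begin{document}

\title{Guaranteed yield of sub-threshold binary neutron star searches in non-Gaussian noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We present a sharp lower bound on the space-time volume that a sub-threshold gravitational wave search can survey. Earlier values came from injection campaigns, fits to the background, or an assumed Gaussian tail. Our bound starts from one measured volume, obtained with any pipeline, and holds at higher false-alarm rates for the search that ranks candidates by likelihood ratio. It allows any waveform population that is uniform in Euclidean volume and any mixture of single and multiple detector time. The noise may contain Poisson glitches of any shape, provided their rate per logarithmic amplitude does not rise with amplitude. We prove that, up to an explicit term for chance associations, the volume grows most slowly for a single known waveform in Gaussian noise. The published volume of the targeted binary neutron star search in O4a is $0.0126\Gy$ at one false alarm per year. Within our model this guarantees 19\% more volume at one per day, 30\% more at one per hour, and 24\% more for a gamma-ray burst cross-match with one false association per century. We also obtain a lower bound on the astrophysical probability of a candidate that needs no extrapolation of the background. The results are analytic, and we report no new candidates.
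\end{abstract}

\section{Introduction}

Advanced LIGO's first observing run (O1) produced no confident binary neutron star (BNS) detection. \citet{Magee} searched those data again with a narrow mass model, a dense template bank and single detector time. They published 103 candidates with false-alarm rates (FARs) below one per day and measured a sensitive volume $\VT=6.7\times10^{-4}\Gy$. Multiplying by the merger rate $\mathcal R$ gave the expected number of real signals in the list, which they offered for comparison with other messengers. \citet{Niu} carried the method to the first part of the fourth run (O4a). They reached $0.0126\Gy$ at a FAR of one per year and recovered a candidate at one per 60 years. Sub-threshold lists are now a standard product: GWTC-6.0 adds 1322 such candidates of all masses, of which about 29 are expected to be real \citep{GWTC6}.

The value of such a list depends on how many signals are gained as the threshold is relaxed. The usual analytic estimate combines the $\rho^{-4}$ distribution of signal-to-noise ratio (SNR) \citep{Schutz,ChenHolz} with a Gaussian background and a fixed number of trials. Estimates of this kind have been made for external triggers \citep{Kochanek,Kelley,Patricelli} and for mass priors \citep{Bartos}. \citet{Dietz} observed that a background with a heavier tail gives a larger gain, which is the closest antecedent of our theorem. \citet{Lynch} fitted an exponential to the measured background and cautioned that better pipelines, with steeper backgrounds, could erode the gain. Astrophysical probabilities for single detector candidates likewise rest on an assumed tail \citep{Callister,Nitz}. We know of no earlier result that guarantees a gain for a general population in non-Gaussian noise.

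We go beyond this work in three ways. First, we prove that the Gaussian estimate, suitably defined, is the worst case over all waveform populations and a large class of non-Gaussian noise. The bound does not involve the number of templates or the glitch rate. Second, we turn the two published BNS volumes into guaranteed volumes for deeper lists. Third, we bound the astrophysical probability of a candidate from below. We analyze no data: the results say what likelihood-ratio ranking must achieve under the model described next.

\section{Search Description}

We divide the observing time into $K$ bins of coalescence time, each of duration $\tau$. A candidate list is a set of bins. Bin $j$ is judged using a finite vector $x$ of whitened data from whichever detectors are operating. The data used for different bins may overlap, since we only take expectations.

\subsection{Signal population and noise}

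A merger in bin $j$ adds $\rho h$ to the data, where $\rho$ is the network SNR and $h$ is a unit vector. The distribution $\pi_j$ of $h$ is arbitrary. It encodes the mass and spin model, sky position, orientation and any other physics. For sources uniform in Euclidean volume, $\rho$ is independent of $h$, and the expected number of mergers in $d\rho$ is $3\mathcal Rc_j\rho^{-4}d\rho$. The constant $c_j>0$ measures the sensitivity in that bin.

This density diverges at small $\rho$, so we count signals with the weight
\begin{equation}\label{eq:w}
w(\rho)=\begin{cases}3\rho^{-4},&\rho\ge4,\\ \frac{3}{256}\,e^{4-\rho},&0\le\rho<4.\end{cases}
\end{equation}
Since $w\le3\rho^{-4}$, this can only undercount. We have $w(0)<0.64$ and $w_{\rm tot}=\int w\,d\rho<0.644$. The logarithmic slope is $k=-w'/w=\min(1,4/\rho)$, so $k$ is non-increasing, $\rho k$ is non-decreasing, and $w$ is convex. We fix any $C\ge\sum_jc_j$ and set $b=\max_jc_j/C$.

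The noise in bin $j$ is $N_j=\xi+g$, independent of the signal. Here $\xi$ is standard Gaussian, and $g$ is an independent non-Gaussian part whose law may depend on $j$. We assume that $g$ is \emph{self-decomposable} \citep{Sato}: for each $0<t<1$ there is a vector $g_t$, independent of $g$, such that
\begin{equation}\label{eq:sd}
tg+g_t\ \text{has the same law as}\ g .
\end{equation}

For example, let $g$ be a convergent Poisson sum of glitches. Suppose that glitches of each shape and arrival time have a rate $\nu(A)\,d\ln A$, with $\nu$ non-increasing in the amplitude $A$. The glitches in $tg$ then have rate $\nu(A/t)\le\nu(A)$, and an independent Poisson sum supplies the deficit. So Eq.~(\ref{eq:sd}) holds. These glitches may overlap the signal, be correlated between sites, or have exactly the shape of a signal.

\subsection{Ranking and significance of candidates}

A search lists bin $j$ with probability $d_j(x)\in[0,1]$. Its expected number of noise candidates, its efficiency and its volume are
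\begin{align}
n&=\sum_j\E\,d_j(N_j),\\
\epsilon(\rho)&=\sum_j\frac{c_j}{C}\,\E\,d_j(N_j+\rho h),\label{eq:eff}\\
\VT&=C\int_0^\infty w(\rho)\,\epsilon(\rho)\,d\rho .
\end{align}
Thus $n$ is the FAR times the observing time, and $\epsilon(0)\le bn$. A volume $Cw_{\rm tot}\epsilon(0)\le Cw_{\rm tot}bn$ would be recovered by chance alone. We subtract it from all the guaranteed volumes that we quote.

Let $p_j$ be the density of $N_j$, and define
\begin{equation}
p^{\rm s}_j(x)=\frac{c_j}{C}\iint p_j(x-\rho h)\,w(\rho)\,d\rho\,\pi_j(dh).
\end{equation}
Both functions are smooth and positive. We rank by the likelihood ratio $\lr=p_j^{\rm s}/p_j$ and write $\Lambda=\ln\lr$.

For each $0<n<K$, the volume is maximized by listing the bins with $\lr$ above a threshold $\lambda(n)$, with ties broken at random \citep{NP,Biswas,DentVeitch}. We call this maximum $C\,U(n)$. The function $U$ is increasing and concave, and $\lambda(n)$ is the slope of a supporting line at $n$. In the mixture model of \citet{Farr}, a candidate has astrophysical odds
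\begin{equation}\label{eq:odds}
p_a/(1-p_a)=\mathcal R\,C\,\lr .
\end{equation}

\subsection{Bounding the sensitivity of the search}

Let $\varphi$ and $\Phi$ be the standard normal density and distribution function, and put $Q=1-\Phi$ and $M=Q/\varphi$. We use the standard facts that $M$ is decreasing and that, for $r>0$, $rM(r)$ is increasing and $M(r)\ge r/(1+r^2)$.

A matched filter for one known waveform in Gaussian noise, with threshold $r$, has efficiency $\Phi(\rho-r)$. For this reference search we define
\begin{align}
v(r)&=\int w(\rho)\,\Phi(\rho-r)\,d\rho,\\
q(r)&=-v'(r)=\int w(\rho)\,\varphi(\rho-r)\,d\rho,\\
a(r)&=\frac1{q(r)}\int\rho\,w(\rho)\,\varphi(\rho-r)\,d\rho .
\end{align}
The function $v$ decreases from $w_{\rm tot}$ to 0. We say that a search has \emph{equivalent threshold} $r$ if its volume is $Cv(r)$.

We will show that many signals must lie close to any threshold. The efficiency has to rise with SNR, while the ranking statistic cannot change quickly as a signal is made louder. Three lemmas make this precise.

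\begin{lemma}\label{lem:eff}
For any search with $0<\VT<Cw_{\rm tot}$, the function $\Phi^{-1}(\epsilon(\rho))-\rho$ is non-increasing.
\end{lemma}

\pf The densities are positive, so $0<\epsilon<1$. Draw bin $j$ with probability $c_j/C$ and let $B=d_j(N_j+\rho h)$. With the remaining probability let $B=0$. Then $\epsilon=\E B$. Differentiating the Gaussian density gives $\epsilon'=\E[ZB]$, where $Z=h\cdot\xi$ is standard normal (take any standard normal when no bin is drawn). Among variables in $[0,1]$ with mean $\epsilon$, $\E[ZB]$ is largest for the indicator of an upper tail of $Z$. Hence $\epsilon'\le\varphi(\Phi^{-1}(\epsilon))$, which is the claim. \epf

The same formula shows that $|\epsilon'|\le\varphi(0)$ for every search.

We write $\langle\cdot\rangle_{\rm s}=\sum_j(c_j/C)\int d\rho\,w\,\E[\,\cdot\,]$ for the integral over signals, with the data set to $x=N_j+\rho h$. Let $\epsilon_\ell$, $Cu(\ell)$ and $n_\ell$ be the efficiency, volume and noise count of the search $\Lambda>\ell$. For a smooth, compactly supported function $\chi\ge0$, put
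\begin{equation}
\psi(\ell)=\int_{-\infty}^\ell\chi,\qquad
\bar\epsilon(\rho)=\int\chi(\ell)\,\epsilon_\ell(\rho)\,d\ell .
\end{equation}
Then $\bar\epsilon$ is given by Eq.~(\ref{eq:eff}) with $\psi(\Lambda)$ in place of $d_j$.

The next lemma is the only place where Eq.~(\ref{eq:sd}) is used. Its derivative formula is a version of de Bruijn's identity \citep{Stam,Verdu}.

\begin{lemma}\label{lem:grad}
For every such $\chi$,
\begin{equation}\label{eq:grad}
\big\langle\chi(\Lambda)\,|\nabla\Lambda|^2\big\rangle_{\rm s}\le\int\rho\,w\,\bar\epsilon\,'\,d\rho .
\end{equation}
\end{lemma}

\pf The function $f(L)=\int_0^L\psi(\ln t)\,dt$ is convex. For $\sigma\ge1$, let $p_{j\sigma}$ and $p^{\rm s}_{j\sigma}$ be the densities obtained when both $\xi$ and the signal are multiplied by $\sigma$, while $g$ is left alone. Set
\begin{equation}
I(\sigma)=\sum_j\int p_{j\sigma}\,f\big(p^{\rm s}_{j\sigma}/p_{j\sigma}\big)\,dx .
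\end{equation}
Dividing the modified data by $\sigma$ and adding an independent $g_{1/\sigma}$ restores the original law, both with and without a signal. The division leaves $I$ unchanged. The addition cannot increase it, by Jensen's inequality, because the integrand is jointly convex in the two densities. Thus $I(\sigma)\ge I(1)$, and the right derivative satisfies $I'(1)\ge0$.

The partial derivatives of the integrand with respect to the two densities are $f'(\lr)$ and $f(\lr)-\lr f'(\lr)$, and both are bounded. The densities are Gaussian convolutions and $\int\rho w\,d\rho<\infty$, so they are differentiable in $\sigma$ both pointwise and in $L^1$. We may therefore differentiate under the integral. Scaling the signal contributes the right side of Eq.~(\ref{eq:grad}). By the heat equation, scaling $\xi$ contributes
\begin{align}
&\sum_j\int\big[f'\,\nabla^2p_j^{\rm s}+(f-\lr f')\,\nabla^2p_j\big]dx\nonumber\\
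&\quad=-\sum_j\int f''\,\nabla\lr\cdot(\nabla p_j^{\rm s}-\lr\nabla p_j)\,dx\nonumber\\
&\quad=-\sum_j\int f''\,|\nabla\lr|^2\,p_j\,dx .
\end{align}
To justify the integration by parts, insert a smooth cutoff and let its radius grow. The term containing the gradient of the cutoff vanishes because $\nabla p_j$ and $\nabla p_j^{\rm s}$ are integrable, and the last integral converges monotonically. Since $f''=\chi(\Lambda)/\lr$, the last line is minus the left side of Eq.~(\ref{eq:grad}). The lemma is then the statement $I'(1)\ge0$. \epf

\begin{lemma}\label{lem:dens}
For almost every $\ell$ with $0<u(\ell)<w_{\rm tot}$,
\begin{equation}\label{eq:dens}
-u'(\ell)\ge\frac{q(r)-2w(0)\,b\,n_\ell}{a(r)},
\end{equation}
where $r$ is defined by $v(r)=u(\ell)$.
\end{lemma}

\pf By Lemma~\ref{lem:grad} and the Cauchy--Schwarz inequality, $\langle\chi(\Lambda)|\nabla\Lambda|\rangle_{\rm s}$ is finite. The chain rule and Fubini's theorem then give
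\begin{equation}
\big\langle\chi(\Lambda)\,h\cdot\nabla\Lambda\big\rangle_{\rm s}=\int w\,\bar\epsilon\,'\,d\rho .
\end{equation}
For any $s>0$, expanding $|h-\nabla\Lambda/s|^2\ge0$ gives $1\ge2h\cdot\nabla\Lambda/s-|\nabla\Lambda|^2/s^2$. Multiply by $\chi(\Lambda)$, integrate over signals and apply Lemma~\ref{lem:grad}. The result is
\begin{align}
\langle\chi(\Lambda)\rangle_{\rm s}&\ge\int\chi(\ell)\,H_s[\epsilon_\ell]\,d\ell,\\
H_s[\epsilon]&\equiv\int\Big(\frac2s-\frac{\rho}{s^2}\Big)w\,\epsilon'\,d\rho .
\end{align}
Now $\langle\chi(\Lambda)\rangle_{\rm s}=-\int\chi\,du$, and $\chi$ is arbitrary. So for almost every $\ell$ we have $-u'(\ell)\ge H_s[\epsilon_\ell]$ for all rational $s>0$, and by continuity for all $s>0$.

Fix such an $\ell$ and let $\Delta(\rho)=\epsilon_\ell(\rho)-\Phi(\rho-r)$. By the definition of $r$, $\int w\Delta\,d\rho=0$. By Lemma~\ref{lem:eff}, there is then a $\rho_c$ with $\Delta\ge0$ below it and $\Delta\le0$ above it. Integration by parts gives
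\begin{equation}
H_s[\Delta]=-\frac2s\,w(0)\Delta(0)+\frac1{s^2}\int G\,w\,\Delta\,d\rho,
\end{equation}
where $G=2sk-\rho k+1$ is non-increasing. The last integral equals $\int[G(\rho)-G(\rho_c)]\,w\Delta\,d\rho$, whose integrand is non-negative. Also $\Delta(0)\le\epsilon_\ell(0)\le bn_\ell$. Hence $H_s[\Delta]\ge-2w(0)bn_\ell/s$.

For the reference efficiency, $H_s[\Phi(\cdot-r)]=2q/s-aq/s^2$. Adding the two contributions and choosing $s=a(r)$ gives Eq.~(\ref{eq:dens}). \epf

\section{Results}

We find that raising the FAR by a given factor raises $Q(r)$ by at least the same factor, apart from a correction for chance associations. Let $r(n)$ be the equivalent threshold of the likelihood-ratio search, so that $U(n)=v(r(n))$.

\begin{theorem}\label{thm}
Let the distributions $\pi_j$ be arbitrary, and let the noise satisfy Eq.~(\ref{eq:sd}).

(i) For every $0<n<K$, with $r=r(n)$,
\begin{equation}\label{eq:local}
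n\,\lambda(n)\ge M(r)\,\big[q(r)-2w(0)\,b\,n\big].
\end{equation}

(ii) Suppose that some search has at most $n_1$ expected noise candidates and volume at least $Cv(r_1)$. Let $n_1<n_2<K$ and $r_2<r_1$ satisfy
\begin{equation}\label{eq:global}
\ln\frac{Q(r_2)}{Q(r_1)}\le\ln\frac{n_2}{n_1}-\eta,\qquad
\eta=\frac{2w(0)\,b\,n_2}{\min_{[r_2,r_1]}q}.
\end{equation}
Then the likelihood-ratio search with $n_2$ expected noise candidates has volume at least $Cv(r_2)$.
\end{theorem}

\pf (i) Since $q/\varphi=\int w\,e^{\rho r-\rho^2/2}d\rho$, we have $(q/\varphi)'=aq/\varphi$. The function $Y=v-qM$ therefore satisfies $Y'=-aqM<0$, and it tends to zero as $r\to\infty$.

Put $\ell_0=\ln\lambda(n)$. For $\ell>\ell_0$, define $r_\ell$ by $v(r_\ell)=u(\ell)$ and let $y(\ell)=Y(r_\ell)$, with $y=0$ wherever $u=0$. Then $r_\ell\ge r$ and $n_\ell\le n$, and $y$ is non-increasing with $y\le Y(r)$. Where $u>0$, the chain rule gives $y'=a(r_\ell)M(r_\ell)\,u'$. Lemma~\ref{lem:dens} then implies, almost everywhere,
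\begin{align}
y-y'&\ge Y(r_\ell)+M(r_\ell)\big[q(r_\ell)-2w(0)bn_\ell\big]\nonumber\\
&\ge u(\ell)-2w(0)\,b\,n\,M(r).\label{eq:y}
\end{align}
The final bound holds trivially where $u=0$.

Because $y$ is monotone, $Y(r)\ge y(\ell)-\int_{\ell_0}^\ell y'$. Multiplying by $e^{\ell_0-\ell}$ and integrating gives
\begin{equation}\label{eq:Y}
Y(r)\ge\int_{\ell_0}^\infty e^{\ell_0-\ell}\,(y-y')\,d\ell .
\end{equation}
On the other hand,
\begin{align}
\int_{\ell_0}^\infty e^{\ell_0-\ell}\,u\,d\ell
&=\sum_j\int(p_j^{\rm s}-\lambda p_j)_+\,dx\nonumber\\
&=v(r)-\lambda n .\label{eq:J}
\end{align}
Equations (\ref{eq:y})--(\ref{eq:J}) give $v-qM\ge v-\lambda n-2w(0)bnM$, which is Eq.~(\ref{eq:local}).

(ii) Since $U$ is concave, $r(n)$ is locally Lipschitz, and $dr/dn=-\lambda/q$ almost everywhere. By (i),
\begin{equation}\label{eq:ode}
\frac{d\ln Q(r(n))}{dn}=\frac{\lambda}{qM}\ge\frac1n-\frac{2w(0)\,b}{q(r(n))}.
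\end{equation}
Optimality gives $r(n_1)\le r_1$. Suppose that $r(n_2)>r_2$. Then $r(n)$ lies in $(r_2,r_1]$ throughout $[n_1,n_2]$, and integrating Eq.~(\ref{eq:ode}) gives
\begin{equation}
\ln\frac{Q(r_2)}{Q(r_1)}>\ln\frac{Q(r(n_2))}{Q(r(n_1))}\ge\ln\frac{n_2}{n_1}-\eta .
\end{equation}
This contradicts Eq.~(\ref{eq:global}). \epf

The theorem is sharp up to the chance term. Take $K$ identical bins, each with one known waveform in Gaussian noise, and let $C=\sum_jc_j$. The optimal search is the matched filter, for which $n=KQ(r)$ and $n\lambda=Mq$. Its thresholds obey $Q(r_2)/Q(r_1)=n_2/n_1$ exactly. In this example $b=1/K$, so $\eta<10^{-7}$ whenever $7\le r_2<r_1\le12$.

Part (i) also bounds the odds of candidates that are more significant than the threshold at which the volume was measured.

\begin{corollary}\label{cor}
Suppose that some search has at most $n_1<K$ expected noise candidates and volume $V_1$. Let $0<n<n_1$ with $bn\le Q(4)$. For any $r_3\ge4$, with $q_3=\min_{[4,r_3]}q$, every candidate in the likelihood-ratio list with $n$ expected noise candidates has
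\begin{align}
\frac{p_a}{1-p_a}\ge\mathcal R\min\Big\{&\frac{V_1-Cv(r_3)}{n_1},\nonumber\\
&\frac{CM(r_3)}{n}\big[q_3-2w(0)bn\big]\Big\}.\label{eq:floor}
\end{align}
\end{corollary}

\pf By Eq.~(\ref{eq:odds}), the odds are at least $\mathcal RC\lambda(n)$. If $r(n)\ge r_3$, concavity gives $V_1/C\le U(n_1)\le v(r_3)+\lambda n_1$, which yields the first term. Otherwise, $\epsilon(0)\le Q(4)$ and Lemma~\ref{lem:eff} give $\epsilon(\rho)\le\Phi(\rho-4)$. Then $4\le r(n)<r_3$, and Eq.~(\ref{eq:local}) yields the second term. \epf

We now apply these results to the two published searches. We take their FARs and central volumes at face value and treat their populations as Euclidean. We also assume that the recovered injections have $\rho>4$ and are timed to within $0.01$~s. We use $\tau=0.1$~s and list every bin within $0.01$~s of a trigger. Averaged over the offset of the grid, this gives 1.2 bins per trigger, so we set $n_1$ to 1.2 times the published noise count.

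The theorem needs only an upper bound on $\sum_jc_j$. One detector whose range at SNR 8 is at most $D$ has $c_j\le8^3(4\pi/3)D^3\tau$. For two detectors this bound grows by a factor $2^{3/2}$, because $(\rho_H^2+\rho_L^2)^{3/2}\le\sqrt2\,(\rho_H^3+\rho_L^3)$.

For O1 we adopt $D=80$~Mpc \citep{Martynov}, with 48.6 coincident and 44.5 single detector days. This gives $C=0.548\Gy$ and $bn\le1.45\,\tau\times\mathrm{FAR}$. For O4a we adopt the rounded values $D=170$~Mpc, 127 days and 71 days \citep[see][]{GWTC4}. These give $C=12.42\Gy$ and $bn\le1.31\,\tau\times\mathrm{FAR}$.

The remaining arithmetic uses three formulas:
\begin{align}
\ln\frac{Q(r_2)}{Q(r_1)}&\le\frac{r_1^2-r_2^2}{2}+\ln\frac{r_1}{r_2},\label{eq:Qb}\\
q(r)&\ge3r^{-4}\,[1-2Q(r)]\quad(r\ge4),\\
v(r)&\simeq r^{-3}\big(1+6r^{-2}+45r^{-4}+420r^{-6}\big).
\end{align}
The first holds because $rM(r)$ increases. The second follows from the convexity of $w$, by pairing the points $\rho=r\pm t$ for $0\le t\le r$. The third is the Taylor expansion of $v$ in the Gaussian fluctuation, and its relative error is below $2\times10^{-4}$ for $r\ge9$. The published volumes exceed $Cv(r_1)$ with $r_1=9.58$ for O1 and $r_1=10.16$ for O4a. Table~\ref{tab} lists the resulting guarantees.

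\begin{table*}[t]
\centering
\begin{tabular}{llcccccc}
\toprule
Measured input & New FAR & $\ln(n_2/n_1)$ & $\eta\le$ & $r_2$ & Eq.~(\ref{eq:Qb}) & $\VT\ge$ & Gain\\
\midrule
O1, $6.7\times10^{-4}$ at 1/day & 1/hour & 2.996 & 0.145 & 9.29 & 2.77 & $7.2\times10^{-4}$ & 7\%\\
O4a, $1.26\times10^{-2}$ at 1/yr & 1/day & 5.718 & 0.007 & 9.59 & 5.69 & $1.50\times10^{-2}$ & 19\%\\
 & 1250/yr & 6.949 & 0.024 & 9.47 & 6.85 & $1.56\times10^{-2}$ & 24\%\\
 & 1/hour & 8.896 & 0.166 & 9.28 & 8.65 & $1.64\times10^{-2}$ & 30\%\\
\bottomrule
\end{tabular}
\caption{\label{tab}Volumes, in $\mathrm{Gpc}^3\,\mathrm{yr}$, that Theorem~\ref{thm} guarantees for likelihood-ratio ranking. The inputs are from \citet{Magee} and \citet{Niu}. In each row the sixth column is smaller than the third minus the fourth, so Eq.~(\ref{eq:global}) holds. The quoted volume is $C[v(r_2)-w_{\rm tot}bn_2]$, which excludes chance associations. The O4a input was measured with $1.4\,M_\odot$ components and is uncertain by about 20\%. That uncertainty carries over to the volumes.}
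\end{table*}

The row at 1250 per year describes a multi-messenger search. About 40 short gamma-ray bursts per year \citep{GBM}, each with a 6~s window, cover less than $8\times10^{-6}$ of the time. Cross-matching this list with them produces at most one noise association per century. The list surveys at least 24\% more volume than the published one, for sources oriented as in the published injections. No sky information has been used.

For an illustrative rate $\mathcal R=100\,\mathrm{Gpc}^{-3}\,\mathrm{yr}^{-1}$, an O4a list at one per day contains on average at least 1.5 mergers among about 200 noise candidates. At the same rate the O1 list contains 0.067, and most of this difference is due to the detectors.

Finally, consider an O4a candidate at one per 60 years, so that $n=0.00904$ and $n_1=0.651$. With $r_3=13.1$, both terms in Eq.~(\ref{eq:floor}) exceed $0.0105\Gy$. Under likelihood-ratio ranking, such a candidate has $p_a>1/2$ whenever the targeted population merges at $96\,\mathrm{Gpc}^{-3}\,\mathrm{yr}^{-1}$ or more. This holds for every glitch population allowed by Eq.~(\ref{eq:sd}).

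\section{Discussion}

We have shown that one measurement of a search's sensitivity guarantees the sensitivity available to deeper candidate lists. The estimate based on a Gaussian tail and a fixed number of trials turns out to be a lower bound, and no larger bound holds for all populations. When the chance term is negligible, Eq.~(\ref{eq:local}) reads
\begin{equation}
\frac{d\ln\VT}{d\ln\mathrm{FAR}}\ge\frac{Mq}{v}=\frac{3}{r^2}+\frac{9}{r^4}+O(r^{-6}).
\end{equation}
This limits the erosion anticipated by \citet{Lynch}. Even a perfect ranking gains at least about 3\% in volume per $e$-fold of FAR at $r=10$. Their empirical fit gives a BNS gain of roughly 30\% between one per year and one per day, consistent with our guaranteed 19\%.

The result has several limits. The extra volume comes from a higher gravitational wave FAR, which an external trigger can offset. We claim no gain at the published thresholds themselves. The guarantee is for the exact likelihood ratio, which requires knowledge of the noise density and which existing pipelines only approximate. In particular, our bound on $p_a$ does not by itself establish the candidate of \citet{Niu}. We have also neglected redshift, which changes the source counts and couples the observed chirp mass to distance. Lastly, glitch classes concentrated near one amplitude can violate Eq.~(\ref{eq:sd}), as can untracked drifts in the noise level, and the theorem does not cover such noise.

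The proofs do not use the fact that the bins are intervals of time. They hold unchanged for cells in time, mass and sky position, and finer cells reduce the chance term. Applied to the cells selected by a mass model or a sky map, Theorem~\ref{thm} bounds from below the gain from spending the whole false-alarm budget on those cells. Such gains have been measured by injections \citep{Magee,Niu,Tsukada}, and the bound gives a benchmark against which future targeted searches can be checked.

\end{document}
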